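# Provably Complete Computation of the Least Unstable Periodic Orbits in Dissipative Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that lists the unstable periodic orbits of any given order $p$ of a polynomial map, beginning with the least unstable. Completeness and ordering are proved, up to a prescribed tolerance in the multipliers, without hyperbolicity or symbolic dynamics. If the map contracts areas by a factor $b$, in any fixed dimension, the cost per orbit is $\exp[O(p/\ln(1/b))]$ times a polynomial. For one-dimensional maps the cost is polynomial. We also show that the problem is NP-hard for planar maps at every fixed $b>0$, and that our exponent is nearly optimal under the exponential time hypothesis. The Hénon family serves as an example.

&nbsp;

Averages over a chaotic attractor can be expanded in its unstable periodic orbits [1]. When the symbolic dynamics is unknown, these expansions are often best truncated by stability rather than by length [2]. One then needs the few weakly unstable orbits of each order $p$, which are hidden among exponentially many others.

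Methods that compute all orbits of a given order have to pay for all of them. The Biham–Wenzel method for the Hénon map [3] runs through $2^p$ symbol sequences. Interval methods [4] certify completeness, again for the full set of orbits. Polynomial optimization bounds extremal averages and exponents and helps to locate orbits that attain them [5], but it does not rank the orbits of a prescribed order.

Diakonos, Schmelcher and Biham [6] proposed a selective search, based on the transformation $x\mapsto x+\lambda C[f^p(x)-x]$ of Ref. [7]. Lowering $\lambda$ stabilizes increasingly unstable orbits. The approach was later carried to order 36 [8], and related schemes improve the iteration and the choice of $C$ [9]. Three difficulties remain. The ordering is exact only for $C=1$. Nothing guarantees that the starting points reach every orbit. Finally, for $C=1$ a saddle with multiplier $\Lambda<-1$ requires $\lambda<2/(1+|\Lambda|)$, so its second transformed eigenvalue exceeds $1-4/|\Lambda|$. Each digit then costs of order $|\Lambda|$ iterations, which is typically exponential in $p$, even in the limit of infinite dissipation.

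In this Letter we obtain a complete, sorted list together with a bound on its cost, and we show that the bound cannot be improved much. We know of no earlier algorithm with these guarantees that avoids computing all the orbits, even for the logistic map. Orbits that pass exponentially close to a critical point or a homoclinic tangency are included. This matters because such passages are one way for a long orbit to be weakly unstable.

Several ingredients have precedents. Crovisier and Pujals reduced strongly dissipative surface dynamics to a map on a tree [10]. Our finite reduction uses instead an estimate of the type developed by Yomdin for near-critical values [11]. Refining a partition by forward images of its cut points goes back to Hofbauer and to Milnor and Thurston [12]. Graph models of dynamics [13] and enumeration by pruned backtracking [14] are also standard.

We begin with the precise result. Fix the dimension $N$ and write $B_s=[-s,s]^N$. Let $f$ be a polynomial map of $\mathbb R^N$ with rational coefficients and degree at most $d$, where $d\ge2$. We are given an integer $L\ge2$ and a rational $0\le b<1$ such that, on $B_2$,

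$$\|Df\|\le L,\qquad Df\text{ is }L\text{-Lipschitz},\qquad \|\wedge^2Df\|\le b. \tag{1}$$

The last norm is the largest factor by which $Df$ multiplies areas. It equals $|\det Df|$ for $N=2$, and we take $b=0$ for $N=1$. Let $\tau$ be the total bit length of these data.

A *point of order $p$* is a solution of $f^p(x)=x$ whose orbit stays in $B_2$. Cyclic permutations and repetitions of shorter cycles are counted. Its multiplier $\Lambda(x)$ is an eigenvalue of $Df^p(x)$ of largest modulus, and its Lyapunov exponent is $p^{-1}\ln|\Lambda|$. Choose a tolerance $\varepsilon\ge2^{-p}$ that is the reciprocal of an integer. A *target* is a point of order $p$ with orbit in $B_1$ and $\ln|\Lambda|\ge\varepsilon$.

**(I)** *There are constants $c_1,c_2$, depending only on $N$, and a deterministic algorithm that lists distinct unstable points of order $p$ with the following properties. The list contains every target. If $x$ precedes $y$, then $\ln|\Lambda(x)|\le\ln|\Lambda(y)|+\varepsilon$. The first $K$ entries take at most $K\mathcal T$ bit operations, and a list of total length $K$ is finished after $(K+1)\mathcal T$, where*

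$$\mathcal T=\left(\frac{d^{\,m}p\,\tau}{\varepsilon}\right)^{c_2},\qquad m=\min\left\{p,\;1+\left\lfloor \frac{c_1\,p\ln(dL)}{\ln(1/b)}\right\rfloor\right\}, \tag{2}$$

*and $m=1$ if $b=0$. Each entry can be refined to $k$ bits in time polynomial in $\mathcal T$ and $k$.*

In the proof, "polynomial" means polynomial in $d^m$, $p$, $\tau$ and $1/\varepsilon$. We use two standard tools.

The first is cylindrical algebraic decomposition [15]. Consider a set defined by a first-order formula over the reals, with a bounded number of variables and $s$ polynomials of degree at most $D$. It splits into $(sD)^{O(1)}$ cells. For rational coefficients, formulas for the cells can be computed in time polynomial in $D$ and the length of the input. Derivatives, minima and boundaries are expressible by such formulas. Hence a function of one variable defined in this way can be cut into polynomially many $C^2$ pieces according to sign conditions on its derivatives. It can also be evaluated to polynomially many bits in polynomial time. We nest such constructions only a bounded number of times.

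The second is the Newton–Kantorovich theorem [16]. Suppose that $\|D\Phi(z)^{-1}\|\le\alpha_1$, that $D\Phi$ is $\alpha_2$-Lipschitz in a ball about $z$ of radius $r_0\le1/(2\alpha_1\alpha_2)$, and that $2\alpha_1|\Phi(z)|\le r_0$. Then $\Phi$ has exactly one zero in the ball. It lies within $2\alpha_1|\Phi(z)|$ of $z$, and Newton's iteration from $z$ converges to it quadratically.

If $m=p$, the first tool suffices. The points of order $p$ with $|\Lambda|\ge1+\varepsilon$ are isolated, because $b<1$ puts their other multipliers inside the unit circle. We compute all of them and sort them. From now on $m<p$.

Put $Q=(dL)^p$. We write $O^*(u)$ for a quantity bounded by $Q^cu$, with $c$ depending only on $N$. In particular $1/\varepsilon=O^*(1)$. Let $\rho$ be the largest power of 2 not exceeding $Q^{-A}$, and set

$$\sigma=\rho^3,\qquad \eta=\rho^4,\qquad \delta=\rho^5. \tag{3}$$

None of the finitely many exponents $c$ below depends on $A$. We can therefore fix $A=A(N)$ so large that each term $O^*(\rho^{1/2})$ is negligible against each of the thresholds $Q^{-c}$. We then choose $c_1$ so that $b^m\le\rho^{12}$.

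We first record when an approximate cycle determines a true one. Suppose that $z$ and its first $p$ iterates lie in $B_{7/4}$, and that $M=Df^p(z)$ satisfies

$$|\operatorname{tr}M|\ge1+\varepsilon/4,\qquad \zeta=|f^p(z)-z|\le\rho^{1/2}. \tag{4}$$

Since $\|\wedge^2M\|\le b^p\le\rho^{12}$, all eigenvalues except the largest have modulus at most $\rho^6$. The largest is thus real and equals $\operatorname{tr}M+O^*(\rho^6)$. Hence $|\det(M-1)|\ge\varepsilon/16$, and Cramer's rule gives $\|(M-1)^{-1}\|=O^*(1)$. Also, $Df^p$ is $O^*(1)$-Lipschitz within distance $L^{-p}/4$ of $z$. Newton's method therefore yields an unstable point $x$ of order $p$, unique in a ball of radius $Q^{-c}$, with

$$x=z+O^*(\zeta),\qquad \Lambda(x)=\operatorname{tr}M+O^*(\zeta+\rho^6). \tag{5}$$

The same estimates hold along the orbit of $x$. Distinct points obtained in this way are thus $Q^{-c}$-separated, and repetitions can be recognized from approximations. Any $z$ within $O^*(\rho)$ of a target satisfies (4) with room to spare and leads to that target.

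The next step replaces phase space by a curve. Let $F=f^m$, and let $U$ be the set of points that lie in $B_2$ together with their first $m$ iterates. We construct a semialgebraic curve $\Gamma\subset B_2$ that passes within $\delta$ of every point of $F(U)$. For $N=1$ take $\Gamma=B_2$. Otherwise, for coordinate indices $q\ne k$, define the compact sets

$$U_q=\{x\in U:|\nabla F_q|\ge|\nabla F_j|\text{ for all }j\},\qquad Z_{qk}(t)=F_k\big(U_q\cap F_q^{-1}(t)\big).$$

For $s\in Z_{qk}(t)$, let $x(s)$ be the lexicographically least point of $U_q$ with $F_q=t$ and $F_k=s$. Apart from finitely many points, $Z_{qk}(t)$ consists of $(md^m)^{O(1)}=O^*(1)$ intervals on which $x(s)$ is $C^1$ with monotone coordinates. The total length of the path $x(s)$ is therefore $O^*(1)$.

Along this path $\nabla F_q\cdot x'=0$ and $\nabla F_k\cdot x'=1$, so $\nabla F_q\neq0$ by the definition of $U_q$. The component of $\nabla F_k$ orthogonal to $\nabla F_q$ has length at most

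$$\min\{|\nabla F_q|,\;b^m/|\nabla F_q|\}\le b^{m/2}.$$

Thus $1\le b^{m/2}|x'(s)|$. Integrating, we find that $Z_{qk}(t)$ has measure $O^*(\rho^6)\le\delta/N$.

Let $\Gamma$ be the closure of the set of $y$ such that, for some $q$, we have $y_k\in\partial Z_{qk}(y_q)$ for all $k\ne q$. These boundaries are finite, so $\Gamma$ has dimension at most one. A point of $F(U_q)$ can be brought onto $\Gamma$ by moving each coordinate $k\ne q$ by at most $\delta/N$. This proves the claim.

Split $\Gamma$ into $S$ compact arcs $\Gamma_i$, possibly points, each of which is a graph over a coordinate axis with all slopes at most 1 in modulus. The number $S$ is polynomial and also $O^*(1)$. Translate the parameter intervals $X_i$ to make them disjoint, and let $\gamma:X=\bigcup X_i\to\Gamma$ be the parametrization. Within each $X_i$,

$$|t-t'|\le|\gamma(t)-\gamma(t')|\le\sqrt N\,|t-t'|. \tag{6}$$

We now define a one-dimensional dynamics on $X$. Let $g_0(t)$ be the least $t'\in X$ that minimizes $|\gamma(t')-f(\gamma(t))|$. For $1\le j\le S$, define $g_j(t)$ in the same way, with $t'$ restricted to $X_j$. Call $t$ *admissible* for $g_j$ if $\gamma(t)\in B_{3/2}$ and the minimum is at most $\eta$.

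Put $\ell=2NL$ and $\kappa=1+\varepsilon/(16p)$. Cut $X$ at polynomially many points, including the ends of the $X_i$, so that the following hold on each open piece and for all $j$ and $k$:

- $\gamma$ is $C^2$, and $|\gamma_k''|-1/\rho$ has constant sign;
- admissibility for $g_j$ holds everywhere or nowhere;
- $g_j$ is $C^1$ and takes values in a single $X_i$;
- $|g_j'|-u$ has constant sign for $u=\ell^{-p}$, for $u=\ell$, and for every power $u=\kappa^w$ between them.

Call a piece *long* if its length exceeds $5\rho$. On a long piece $|\gamma_k''|\le1/\rho$, since otherwise $\gamma_k'$ would leave $[-1,1]$. On a long admissible piece we also have $|g_j'|\le\ell$. Indeed, (6) gives $|g_j(t)-g_j(t')|\le NL|t-t'|+2\eta$ there, so $|g_j'|>\ell$ would force the length to be at most $\eta$.

The *core* of a long piece is a closed interval with ends in $\eta\mathbb Z$, obtained by removing a length between $\rho$ and $2\rho$ at each end. Every point outside the cores lies within $5\rho$ of a cut point of its own $X_i$.

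Fix an arc $\Gamma_i$. To return to this arc after $p$ steps we use

$$G_0=\dots=G_{p-2}=g_0,\qquad G_{p-1}=g_i,\qquad H=G_{p-1}\circ\dots\circ G_0 .$$

Write $t_{n+1}=G_n(t_n)$. Call $t_0\in X_i$ *regular* if, for every $n<p$, the point $t_n$ lies in the core of a piece admissible for $G_n$. In that case all $t$ with $|t-t_0|\le r=\rho\ell^{-p}$ visit the same pieces. The true orbit of $\gamma(t)$ then follows the one-dimensional orbit to within $O^*(\eta)$, and

$$f^p(\gamma(t))=\gamma(H(t))+O^*(\eta). \tag{7}$$

The slope of $H$ measures the true multiplier. Let $t_0$ be regular with $|H(t_0)-t_0|\le\rho^2$, and put

$$M=Df^p(\gamma(t_0)),\qquad \nu=[H(t_0+\sigma)-H(t_0)]/\sigma .$$

Subtract (7) at $t_0$ from (7) at $t_0+\sigma$. Because $\gamma''=O^*(1/\rho)$, the left side is $\sigma M\gamma'(t_0)+O^*(\sigma^2/\rho)$. The right side is $\sigma\nu\gamma'(t_0)+O^*(\sigma\rho+\eta)$. Hence

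$$M\gamma'(t_0)=\nu\gamma'(t_0)+O^*(\rho). \tag{8}$$

Each entry of $M^2-(\operatorname{tr}M)M$ is a sum of $2\times2$ minors of $M$, so this matrix is $O^*(\rho^{12})$. Applying it to $\gamma'(t_0)$ and using (8) gives $\nu(\nu-\operatorname{tr}M)=O^*(\rho)$. Therefore

$$\operatorname{tr}M=\nu+O^*(\rho)\qquad\text{whenever }|\nu|\ge1. \tag{9}$$

A *branch* of $G_n$ is the core of an admissible piece on which $|G_n'|\ge\ell^{-p}$. Its *weight* is the integer $w$ with $\kappa^w\le|G_n'|<\kappa^{w+1}$. Along $p$ branches of total weight $W$,

$$\kappa^W\le|H'|\le e^{\varepsilon/16}\kappa^W. \tag{10}$$

By the mean value theorem $|\nu|$ obeys the same bounds. Now combine (4), (5), (7) and (9). If $t_0\in X_i$ follows branches with $\kappa^W\ge1+\varepsilon/2$, and $|H(t_0)-t_0|\le2\eta$, then Newton's method from $\gamma(t_0)$ gives an unstable point $x$ of order $p$ with

$$x=\gamma(t_0)+O^*(\eta),\qquad \big|\ln|\Lambda(x)|-W\ln\kappa\big|\le\varepsilon/8. \tag{11}$$

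Although $H$ may have exponentially many monotone pieces, a graph of polynomial size describes them. Let $E_0$ be the set of ends of all cores. Form $E_{n+1}$ by adding to $E_0$ the points $G_n(z)$, rounded to $\eta\mathbb Z$ with error at most $\eta$, for all $z\in E_n$ that lie in a branch of $G_n$. Then $|E_n|\le(n+1)|E_0|$.

Put $\mu_n=(2\ell)^n\eta$, and use the branches of $G_0$ again at time $p$. The *cells* at time $n$ are the nondegenerate components of

$$\{t\text{ in a branch of }G_n:\ \operatorname{dist}(t,E_n)\ge\mu_n\}.$$

Their ends lie in $\eta\mathbb Z$, so their lengths are at least $\eta$. An end of a cell $I$ is at distance $\mu_n$ from a point of $E_n$ in the same branch. Its image is thus within $\ell\mu_n+\eta<\mu_{n+1}$ of $E_{n+1}$, and it belongs to no cell at time $n+1$. Consequently every cell $I'$ at time $n+1$ is either contained in $G_n(I)$ or disjoint from it. A test at the midpoint of $I'$ decides which.

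In the first case draw an edge $I\to I'$, carrying the weight of the branch that contains $I$. To a path $I_0\to\dots\to I_n$ with $I_0\subset X_i$ belongs a *cylinder*, the interval of all $t_0$ that follow it. The cylinder is mapped monotonically onto $I_n$. Cylinders of equal depth are disjoint and have length at least $\eta\ell^{-p}$. Their ends are computed by applying at most $p$ inverse branches, each $\ell^p$-Lipschitz, so polynomially many bits suffice.

The algorithm has two parts. The first takes care of the gaps between cells. The *seeds* are the points $\gamma(t)$, where $t$ is a cut point or a point of $X$ nearest to an element of some $E_n$, for any $i$ and any $n\le p$. We run Newton's method from each seed that passes the test (4) and store all points of the resulting cycles. There are polynomially many. Each receives as its *key* the value of $\ln|\Lambda|$, computed to accuracy $\varepsilon/8$.

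The second part runs through the integers $W$ with $1+\varepsilon/2\le\kappa^W\le\ell^p$, in increasing order. For each $W$ it considers every $i$ and every cell $J\subset X_i$ at time $p$. A backward recursion tabulates the total weights with which $J$ can be reached from each cell. This takes polynomial time, since the weights have polynomial range.

We then search the paths depth first. A partial path is kept only if the table shows that it extends to a path of total weight $W$ ending in $J$. Among these, we keep the paths whose cylinder meets $J$ and discard those whose cylinder is farther than $\eta\ell^{-p}/2$ from $J$. In between, either decision is allowed.

On the cylinder of a complete path, $H(t)-t$ is monotone with slope of modulus at least $\varepsilon/2$. By bisection we minimize $|H(t)-t|$ to within $\eta$. If the value found is at most $2\eta$, we obtain a point of order $p$ from (11) and give it the key $W\ln\kappa$. Points from both parts are output in order of their keys, and repetitions are skipped by means of a search tree.

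Every key is within $\varepsilon/8$ of $\ln|\Lambda|$, which proves the ordering in (I). To bound the cost, fix $(W,i,J)$. A kept cylinder that is not contained in $J$ comes within $\eta\ell^{-p}/2$ of an end of $J$. By the lower bound on lengths, there are at most four such cylinders at each depth. Summed over all triples, they cost only polynomial time.

Every other kept path extends to a complete path with cylinder $C\subset J=H(C)$. Then $H$ has a fixed point in $C$, and a point of order $p$ is produced. Suppose that two such paths, for the same $i$, produce the same point. By (6) and (11), their fixed points are within $O^*(\eta)<r$ of each other. Since $H$ is expanding within distance $r$ of either fixed point, the two coincide, and so do the paths. Thus these paths produce each point at most $S$ times, at polynomial cost each. This proves the time bound (2).

It remains to show that no target $x$ is missed. The difficulty is to find an arc that is aligned with the unstable direction of $x$. Let $v$ be a real unit eigenvector for $\Lambda=\Lambda(x)$, and set

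$$y_s=f^p(x+sv/\Lambda)=x+sv+O^*(\sigma^2),\qquad 0\le s\le\sigma .$$

The first $2p$ iterates of $x+sv/\Lambda$ stay within $O^*(\sigma)$ of the orbit of $x$. As $m\le p$, all the points $f^n(y_s)$ with $0\le n\le p$ lie in $F(U)$.

Among the $S+1$ values $s=0,\sigma/S,\dots,\sigma$ there are two, $s<s'$, for which $y_s$ and $y_{s'}$ are within $\delta$ of points $\gamma(t_0)$ and $\gamma(t')$ on the same arc $\Gamma_i$. We use this $i$. If $t_0$ is outside the cores, a seed lies within $O^*(\rho)$ of $x$, and the first part finds $x$. Otherwise $t'$ lies in the same long piece as $t_0$, and

$$(s'-s)v=(t'-t_0)\gamma'(t_0)+O^*(\delta+\sigma^2/\rho).$$

Since $s'-s\ge\sigma/S$, it follows that

$$v=\alpha\gamma'(t_0)+O^*(\rho^2),\qquad 1/(2\sqrt N)\le|\alpha|\le2. \tag{12}$$

Therefore

$$f^p(y_s)=y_s+(\Lambda-1)sv+O^*(\sigma^2)=\gamma\big(t_0+(\Lambda-1)s\alpha\big)+O^*(\delta). \tag{13}$$

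Let $\Delta_n=|\gamma(t_n)-f^n(y_s)|$, so that $\Delta_0\le\delta$. For $n\le p-2$, the point $f(\gamma(t_n))$ is within $L\Delta_n+\delta$ of $\Gamma$. Hence $\Delta_{n+1}\le2L\Delta_n+\delta$, and all these errors are $O^*(\delta)$. By (13), $f(\gamma(t_{p-1}))$ is within $O^*(\delta)$ of the particular arc $\Gamma_i$. All $p$ steps are thus admissible, and $|H(t_0)-t_0|=O^*(\sigma)$.

If some $t_n$ with $n<p$ is outside the cores, a seed lies within $O^*(\rho)$ of $f^n(x)$, and again we are done. Otherwise $t_0$ is regular. Comparing (8) and (12) with $Mv=\Lambda v+O^*(\sigma)$ gives

$$\nu=\Lambda+O^*(\rho).$$

A visited piece with $|G_n'|<\ell^{-p}$ would imply $|\nu|<1$. So all the visited cores are branches, and (10) gives $\kappa^W\ge e^{7\varepsilon/8}\geq1+\varepsilon/2$. Since $H$ expands by at least this factor within distance $r$ of $t_0$, it has a fixed point $t^*=t_0+O^*(\sigma)$ that visits the same pieces.

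Suppose that an iterate $t_n^*$, with $0\le n\le p$, lies in no cell at time $n$. Then it is within $O^*(\rho)$ of a cut point or of $E_n$, and a seed finds the orbit of $x$. In the remaining case $t^*$ follows a path of weight $W$ that ends in a cell $J$ containing $t^*$. Every cylinder along this path contains $t^*$ and so meets $J$. The second part keeps the path and finds a point of order $p$ within $O^*(\sigma)$ of $x$. By uniqueness in (5), this point is $x$. The proof of (I) is complete.

As an example, consider the Hénon map $(x,y)\mapsto(a-x^2+by,\,x)$ with rational $|a|\le2$ and $|b|<1$. The largest value $u$ of $|x|$ on a periodic orbit satisfies $u^2\le2+2u$, so $u<3$. After rescaling by 3, all periodic orbits lie in $B_1$, and (1) holds with $d=2$, $L=13$ and area factor $|b|$. The cost per orbit is

$$\mathcal T=\exp\!\left[\frac{Cp}{\ln(1/|b|)}\right](p\tau/\varepsilon)^{C}, \tag{14}$$

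with an absolute constant $C$. This holds at every such parameter, including those with homoclinic tangencies.

The exponential rate in (14) tends to zero with $b$. For small $|b|$ the method is therefore exponentially faster than a scan of the $2^p$ symbol sequences. At $b=0$, and for every polynomial map of an interval, it runs in polynomial time. For a stability truncation at $\Lambda_{\max}$, one stops at the first entry with $|\Lambda|>e^{\varepsilon}\Lambda_{\max}$. By (I), every target below the cutoff has then been found.

The authors of Ref. [6] remarked that the landscape of Lyapunov exponents resembles that of hard minimization problems such as spin glasses. Our second result makes this precise and accounts for the exponential factor in (2). Hardness was previously known for a different problem, that of limit cycles of planar flows [17].

**(II)** *Fix a rational $0<b<1$. Given a planar polynomial map satisfying (1), and $p$ in unary, it is NP-hard to distinguish the following cases:*

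*(a) some point of order $p$ has its orbit in $B_1$ and $3/2\le|\Lambda|\le3$;*

*(b) every point of order $p$ has $|\Lambda|\ge2^p$.*

*Next let $b=2^{-\lceil p^\vartheta\rceil}$ for a fixed rational $0\le\vartheta<1$, with $d$, $L$ and $\tau$ polynomial in $p$. Under the exponential time hypothesis, no algorithm distinguishes (a) from (b) in time $\exp(p^{\vartheta'})$ for any fixed $\vartheta'<1-\vartheta$.*

With $\varepsilon=1/3$, the first entry of the list in (I), or its absence, distinguishes the two cases. For the second family of inputs, (2) gives the time $\exp[O(p^{1-\vartheta}\ln^2p)]$. The power of $p$ in the exponent is therefore optimal under that hypothesis.

We reduce from the NP-complete Partition problem [18]. Given $n$ positive integers $a_i$, it asks for signs $s_i=\pm1$ with $\sum a_is_i=0$. We encode this sum in the splitting of a fold, using the familiar quadratic rescaling near a homoclinic tangency [19]. Take the least $p$ with

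$$p\ge C_0\,[\,n\ln(2p/b)+\ln\max a_i\,], \tag{15}$$

where $C_0$ is a large absolute constant. Index the integers by $i=p-n,\dots,p-1$, and put $\Lambda_0=8^{p-1}$ and $\omega=2^{-40p}$.

Place *stations* $i=0,\dots,p-1$ on the $x$ axis. Station $i$ has *sites* $16i+s$, where $s=0$ for $i<p-n$ and $s=\pm1$ otherwise. Near a site $c=16i+s$, write $u=x-c$ and define

$$P_c=\begin{cases}16+32u^2-1/(16\Lambda_0^2), & i=0,\\ 16\,[(i+1)\bmod p]+8u, & i\ge1,\end{cases}\qquad R_c=e_is .$$

The constants $e_i$, with $|e_i|\le1/100$, are chosen below.

Let $\phi_{c,h}$ be the Bernstein polynomial on $[-32p,32p]$ of the indicator function of $[c-h,c+h]$. By Hoeffding's inequality, a degree $O(p^3)$ makes it approximate the indicator, together with its first derivative, to within $2^{-50p}$ at distance at least $1/8$ from the jumps. Set

$$P=\sum_cP_c\,\phi_{c,3/4},\qquad R=1+\sum_c(R_c-1)\,\phi_{c,3/8}.$$

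Up to $C^1$ errors at most $\omega$, we have $P=P_c$ for $|u|\le1/2$ and $R=R_c$ for $|u|\le1/4$. To the same accuracy, $R=1$ at distance at least $1/2$ from all sites. On the whole interval, $P$, $R$ and their first two derivatives are bounded by $p^{c_3}$, with an absolute integer $c_3$.

With $\beta=b/(4p^{c_3})$, the map is

$$f(x,y)=\big(P(x)+\beta y,\;R(x)+\beta y\big),\qquad |x|\le32p,\quad|y|\le1/4. \tag{16}$$

Its Jacobian determinant $\beta(P'-R')$ has modulus at most $b$. Rescaling the rectangle to $B_2$ preserves determinants and multipliers and gives (1) with $L=p^{O(1)}$.

Consider any orbit of order $p$ in the rectangle. The second component of (16) gives $|R(x)|\le5/16$, so each of its points is within $1/2$ of a site. The first component then sends a point of station $i$ to within distance 9 of the center of the next station. Hence the orbit visits the stations in cyclic order, and each point lies within $3/2$ of the center of its station. This forces $8|u|\le13/8$ for $i\ge1$ and $32u^2\le13/8$ for $i=0$. In both cases $|u|<1/4$.

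Let $(16i+v_i,y_i)$ be the point at station $i$, let $s_i$ be its site label, and put $\xi=v_0=v_p$. Up to errors $O(\omega)$,

$$\begin{aligned}v_1&=32\xi^2-1/(16\Lambda_0^2)+\beta y_0,\\ v_{i+1}&=8(v_i-s_i)+\beta y_i\qquad(1\le i<p),\\ y_{i+1}&=\beta y_i+e_is_i\qquad(0\le i<p).\end{aligned} \tag{17}$$

The periodic solution of the last line is $y_j=(1-\beta^p)^{-1}\sum_i\beta^{(j-1-i)\bmod p}e_is_i$. Solving the second line backward and inserting the result in the first gives

$$32\xi^2-\frac{\xi}{\Lambda_0}=\frac1{16\Lambda_0^2}+\sum_{i=p-n}^{p-1}\big(8^{1-i}-k_ie_i\big)s_i+O(\omega),$$

where

$$k_i=\frac{\beta}{1-\beta^p}\sum_{j=0}^{p-1}8^{-j}\beta^{(j-1-i)\bmod p}\ \ge\ \beta^{p-i}\ \ge\ \beta^n .$$

Choose $e_i=[\,8^{1-i}-a_i/(128\Lambda_0)\,]/k_i$. Then $|e_i|\le\beta^{-n}8^{n+1-p}(1+a_i)$, which is at most $1/100$ by (15). All coefficients of $f$ are rational and computable in polynomial time. In terms of $z=64\Lambda_0\xi$, the closing condition becomes

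$$(z-1)^2=9+\Lambda_0\sum_ia_is_i+O(\Lambda_0^2\omega). \tag{18}$$

Up to $O(\omega)$, the Jacobian matrices along the orbit are triangular. Their diagonal is $(64\xi,\beta)$ at station 0 and $(8,\beta)$ elsewhere, and their norms are below 18. Thus

$$\operatorname{tr}Df^p=z+\beta^p+O(p\,18^p\omega). \tag{19}$$

If no partition exists, the sum in (18) is a nonzero integer. It cannot be negative, since the left side is a square. Hence $|z|\ge\sqrt{\Lambda_0}-1$, and (19) gives $|\Lambda|\ge2^p$. This is case (b).

If a partition exists, take its signs and $z=-2$. Then (17) has an exact solution, with $|y_i|\le1/75$ and $|v_i-s_i|<1/5$. At its initial point $f^p$ has residual $O(18^p\omega)$, while $M=Df^p$ has trace $-2+o(1)$ and determinant $o(1)$. Hence $\|(M-1)^{-1}\|=O(18^p)$. Within distance $18^{-p}/100$, the Lipschitz constant of $Df^p$ is at most $p^{O(1)}18^{2p}$. Since $p^{O(1)}18^{5p}\omega\to0$, the Newton–Kantorovich theorem gives a true orbit with $\Lambda=-2+o(1)$. It lies in $B_1$ after rescaling. This is case (a), and NP-hardness follows.

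Finally, the exponential time hypothesis excludes time $2^{o(n)}$ for Partition with $n$ integers of $O(n)$ bits. This follows from the sparsification lemma [20] and the standard reduction from 3-SAT through Subset Sum. For such instances and $b=2^{-\lceil p^\vartheta\rceil}$, condition (15) gives $p^{1-\vartheta}=n^{1+o(1)}$. Time $\exp(p^{\vartheta'})$ would then be $2^{o(n)}$. This completes the proof of (II).

The scope of these results should be kept in mind. The constants in (2) have not been optimized and grow with $N$. We claim no gain at the classical Hénon value $b=0.3$, and we report no implementation. Orbits with $0<\ln|\Lambda|<\varepsilon$ may be omitted, although $\varepsilon$ enters the cost only polynomially. The maps in (II) have degree growing with $p$, so hardness for the quadratic Hénon family itself remains open.

In summary, the least unstable orbits of a given order can be listed with proven completeness and ordering for every area-contracting polynomial map in fixed dimension. The cost per orbit is governed by the dissipation, and not by the number of orbits or the size of their multipliers. It is polynomial for maps of one variable. For planar maps with any fixed nonzero area factor, a general polynomial method would imply P = NP.

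&nbsp;

[1] P. Cvitanović, Phys. Rev. Lett. **61**, 2729 (1988); R. Artuso, E. Aurell and P. Cvitanović, Nonlinearity **3**, 325 (1990).

[2] P. Dahlqvist and G. Russberg, J. Phys. A **24**, 4763 (1991); C. P. Dettmann and G. P. Morriss, Phys. Rev. Lett. **78**, 4201 (1997); C. P. Dettmann and P. Cvitanović, Phys. Rev. E **56**, 6687 (1997).

[3] O. Biham and W. Wenzel, Phys. Rev. Lett. **63**, 819 (1989).

[4] Z. Galias, Int. J. Bifurcation Chaos **11**, 2427 (2001).

[5] M. Lakshmi, G. Fantuzzi, J. Fernández-Caballero, Y. Hwang and S. Chernyshenko, arXiv:1906.04001; H. Oeri and D. Goluskin, arXiv:2212.07565.

[6] F. K. Diakonos, P. Schmelcher and O. Biham, Phys. Rev. Lett. **81**, 4349 (1998).

[7] P. Schmelcher and F. K. Diakonos, Phys. Rev. Lett. **78**, 4733 (1997).

[8] D. Pingel, P. Schmelcher, F. K. Diakonos and O. Biham, Phys. Rev. E **62**, 2119 (2000).

[9] R. L. Davidchack and Y.-C. Lai, Phys. Rev. E **60**, 6172 (1999); J. J. Crofts and R. L. Davidchack, SIAM J. Sci. Comput. **28**, 1275 (2006).

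[10] S. Crovisier and E. Pujals, Comment. Math. Helv. **93**, 377 (2018).

[11] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834 (Springer, 2004).

[12] F. Hofbauer, Israel J. Math. **34**, 213 (1979); J. Milnor and W. Thurston, in Lecture Notes in Math. 1342 (Springer, 1988), p. 465.

[13] G. Osipenko, *Dynamical Systems, Graphs, and Algorithms*, Lecture Notes in Math. 1889 (Springer, 2007).

[14] R. C. Read and R. E. Tarjan, Networks **5**, 237 (1975).

[15] G. E. Collins, in Lecture Notes in Comput. Sci. 33 (Springer, 1975), p. 134; S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed. (Springer, 2006).

[16] J. M. Ortega, Amer. Math. Monthly **75**, 658 (1968).

[17] C. H. Papadimitriou and N. K. Vishnoi, arXiv:1511.07605.

[18] R. M. Karp, in *Complexity of Computer Computations* (Plenum, 1972), p. 85.

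[19] N. K. Gavrilov and L. P. Shilnikov, Math. USSR Sb. **17**, 467 (1972).

[20] R. Impagliazzo, R. Paturi and F. Zane, J. Comput. Syst. Sci. **63**, 512 (2001).
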